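\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\cal C}}
\newcommand{\DD}{{\cal D}}
\newcommand{\PP}{{\cal P}}
\newcommand{\NN}{{\cal N}}
\newcommand{\vv}{{\bf v}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\title{Hopf Bifurcation for Semilinear Dissipative\\ Hyperbolic Systems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
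\noindent
This note deals with the semilinear hyperbolic systems
$$
\pa_tu_j+a_j(x,\la)\pa_xu_j+b_j(x,\la,u)=0,\quad x\in(0,1),\; j=1,\dots,n,
$$
under reflection boundary conditions. Kmit and Recke proved a Hopf bifurcation
theorem for them, covering existence, regularity, $C^2$-dependence on the amplitude,
local uniqueness in the maximum norm, and the direction of bifurcation.
We give a short proof of all these assertions under the same hypotheses.

The main step is to count the frequency and the bifurcation parameter among the
independent variables. In a Sobolev space of functions of all four variables the
linear solution operator is bounded, no derivatives are lost, and the ordinary
implicit function theorem applies. Dissipativity enters only through one elementary
estimate for a system of ODEs.
\end{abstract}

\section{Introduction}

\subsection{Problem and main result}\label{sec:result}

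The subject of this note is the bifurcation of small solutions $u=(u_1,\dots,u_n)$ of
\begin{equation}\label{pde}
\om\pa_tu+a(x,\la)\pa_xu+b(x,\la,u)=0,\quad x\in(0,1),
\end{equation}
which obey the reflection conditions
\begin{equation}\label{bc}
\begin{aligned}
u_j(0,t)&=\sum_{k>m}r_{jk}u_k(0,t), && j\le m,\\
u_j(1,t)&=\sum_{k\le m}r_{jk}u_k(1,t), && j>m,
\end{aligned}
\end{equation}
and are periodic in time:
\begin{equation}\label{per}
u(x,t+2\pi)=u(x,t).
\end{equation}
Here $a=\mathrm{diag}(a_1,\dots,a_n)$, $b=(b_1,\dots,b_n)$, $1\le m<n$ and $r_{jk}\in\R$.
The frequency $\om>0$ is unknown, and $\la\in\R$ is the bifurcation parameter.
Solutions are always classical, that is, of class $C^1$ on $[0,1]\times\R$.
The coefficients are real and satisfy
\begin{gather}
a_j\in C^\infty([0,1]\times\R),\quad b_j\in C^\infty([0,1]\times\R\times\R^n),\quad
b(x,\la,0)=0,\label{smooth}\\
a_j(x,0)\ne0\quad\text{for all $x\in[0,1]$ and all $j$},\label{hyp0}\\
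a_j(x,0)\ne a_k(x,0)\quad\text{for all $x\in[0,1]$ and all $j\ne k$}.\label{hyp}
\end{gather}

Let $D$ be the space of those $v\in H^1((0,1);\C^n)$ which satisfy \eqref{bc}, and let
$(v,w):=\sum_j\int_0^1v_j\overline{w_j}\,dx$. Put $B(x,\la):=\pa_ub(x,\la,0)$ and
$$
L_\la:=a(x,\la)\pa_x+B(x,\la),\qquad
\dot L:=\pa_\la a(x,0)\pa_x+\pa_\la B(x,0).
$$
The critical eigenvalue problem is
\begin{equation}\label{evp}
L_0v=iv,\quad v\in D,
\end{equation}
and its adjoint is
\begin{equation}\label{adj}
\begin{aligned}
&-(a(x,0)w)'+B(x,0)^Tw=-iw,\\
&a_j(0,0)w_j(0)=-\sum_{k\le m}r_{kj}a_k(0,0)w_k(0), && j>m,\\
&a_j(1,0)w_j(1)=-\sum_{k>m}r_{kj}a_k(1,0)w_k(1), && j\le m.
\end{aligned}
\end{equation}
The eigenvalue $i$ is assumed to be geometrically and algebraically simple:
\begin{gather}
\text{the solutions of \eqref{evp} form a one-dimensional space},\label{geo}\\
(v,w)\ne0\ \text{ for all solutions $v\ne0$ of \eqref{evp} and $w\ne0$ of \eqref{adj}}.\label{alg}
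\end{gather}
By the Fredholm alternative for two-point boundary value problems, \eqref{adj} has a nonzero
solution. Fix solutions $v^0$ of \eqref{evp} and $w^0$ of \eqref{adj} with
$$
(v^0,w^0)=2.
$$
Both are $C^\infty$-smooth. The transversality and nonresonance conditions read
\begin{gather}
\alpha:=\tfrac12\Re(\dot Lv^0,w^0)\ne0,\label{trans}\\
L_0-ik\ \text{ is injective on $D$ for all }k\in\Z\setminus\{-1,1\}.\label{nonres}
\end{gather}
The last hypothesis is the dissipativity condition
\begin{equation}\label{diss}
R_0(0)R_1(0)<1,
\end{equation}
where
\begin{align*}
R_0(\la)&:=\max_{j\le m}\,\max_{0\le x\le1}\,\sum_{k>m}|r_{jk}|
\exp\Big(-\int_0^x\frac{B_{jj}(\xi,\la)}{a_j(\xi,\la)}\,d\xi\Big),\\
R_1(\la)&:=\max_{j>m}\,\max_{0\le x\le1}\,\sum_{k\le m}|r_{jk}|
\exp\Big(\int_x^1\frac{B_{jj}(\xi,\la)}{a_j(\xi,\la)}\,d\xi\Big).
\end{align*}

To describe the direction of bifurcation, let $b^{(2)}$ and $b^{(3)}$ be the complex multilinear
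extensions of $\pa_u^2b(x,0,0)$ and $\pa_u^3b(x,0,0)$. By \eqref{nonres} and the Fredholm
alternative there are unique $y,z\in D$ with
\begin{equation}\label{yz}
(L_0-2i)y=-\tfrac14b^{(2)}(v^0,v^0),\qquad L_0z=-\tfrac12b^{(2)}(v^0,\overline{v^0}).
\end{equation}
They are smooth, and $z$ is real. Set
\begin{equation}\label{beta}
\beta:=-\Re\Big(\tfrac18b^{(3)}(v^0,v^0,\overline{v^0})
+\tfrac12b^{(2)}(y,\overline{v^0})+\tfrac12b^{(2)}(z,v^0),\;w^0\Big).
\end{equation}

\begin{defn}
$\CC_n$ is the Banach space of continuous functions $u:[0,1]\times\R\to\R^n$ with \eqref{per},
normed by $\|u\|_\infty:=\max_{j,x,t}|u_j(x,t)|$. Its subspace of $C^1$-functions satisfying
\eqref{bc} is called $\DD$.
\end{defn}

\begin{thm}[Kmit and Recke {\cite[Theorem 1.2]{KR}}]\label{thm:hopf}
Under the hypotheses \eqref{smooth}--\eqref{hyp} and \eqref{geo}--\eqref{diss} there are
$\eps_0>0$ and a $C^2$-map $(\hat\la,\hat\om,\hat u):[0,\eps_0]\to\R\times\R\times\CC_n$
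with the following properties.

(i) {\rm Existence:} If $0<\eps\le\eps_0$, then $\hat u(\eps)$ is nonzero, is of class $C^\infty$,
and solves \eqref{pde}--\eqref{per} with $\la=\hat\la(\eps)$, $\om=\hat\om(\eps)$.

(ii) {\rm Expansion and direction of bifurcation:}
\begin{gather*}
\hat\la(0)=\hat\la'(0)=0,\quad \hat\la''(0)=\beta/\alpha,\quad \hat\om(0)=1,\quad \hat u(0)=0,\\
\hat u'(0)(x,t)=\Re\big(v^0(x)e^{-it}\big)=\Re v^0(x)\cos t+\Im v^0(x)\sin t.
\end{gather*}

(iii) {\rm Local uniqueness:} For some $\delta>0$, every solution $u\ne0$ of
\eqref{pde}--\eqref{per} with $|\la|+|\om-1|+\|u\|_\infty<\delta$ satisfies
$\la=\hat\la(\eps)$, $\om=\hat\om(\eps)$ and $u(x,t)\equiv\hat u(\eps)(x,t+\vphi)$
for suitable $\eps\in(0,\eps_0]$ and $\vphi\in\R$.
\end{thm}

\begin{rem}
Two misprints in the statement of (ii) in the arXiv version of \cite{KR} are corrected here.
In both cases our formula is the one obtained in the proof given there.

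First, $\hat u'(0)$ is printed as $\Re v^0\cos t-\Im v^0\sin t=\Re(v^0e^{it})$. This function does not
solve the linearized equation, because $(\pa_t+L_0)\Re(v^0e^{it})=2\Re(iv^0e^{it})\ne0$.
The correct expression appears at the end of \cite[Section 4.1]{KR}.
Second, the printed definition of $\beta$ lacks the factors $\frac12$ of \eqref{beta}. The calculation in
\cite[Section 4.2]{KR} gives the coefficients $\frac13\cdot\frac38$ and $\frac13\cdot\frac32$,
in agreement with \eqref{beta}.
\end{rem}

The note is arranged as follows.
Sections \ref{sec:gen} and \ref{sec:related} record two by-products of the proof and compare it with
earlier work.
In Section \ref{sec:abstract} the problem is split into an auxiliary equation and one complex
scalar equation.
Section \ref{sec:LS} solves the auxiliary equation; the key point is Lemma \ref{lem:K}.
Section \ref{sec:bif} solves the scalar equation and completes the proof.

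\subsection{Generalizations}\label{sec:gen}

For any integer $l\ge2$, replacing the Sobolev index $5$ below by $l+3$ gives a branch of class $C^l$,
with $\eps_0$ possibly depending on $l$.
Moreover, \eqref{hyp} and \eqref{diss} are used only to prove Lemma \ref{lem:high}.
The theorem therefore remains true if these two hypotheses are replaced by the conclusion of that lemma.

\subsection{Remarks on related work}\label{sec:related}

The obstacle in Theorem \ref{thm:hopf} is that $\om$ and $\la$ occur in the principal part of \eqref{pde},
while the inverse of a hyperbolic operator gains no derivative. In the usual spaces of
functions of $(x,t)$ this inverse is in general not even norm continuous in $(\la,\om)$.
Hence the argument of Crandall and Rabinowitz \cite{CR} for parabolic problems does not carry over.

The proof in \cite{KR} integrates along characteristics and works in $\CC_n$. It needs the Fredholm
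theorem of the companion paper \cite{KRI}, a compactness argument for uniform invertibility together with
an adapted implicit function theorem \cite[Section 3.3]{KR}, and a fiber contraction argument for each
partial derivative of order one and two \cite[Section 3.5]{KR}. We know of no other complete proof.
Kmit and Recke later established a generalized implicit function theorem for equations with loss of
derivatives \cite{KRift}. In \cite{KRdelay} they combined it with Fredholm theory in spaces of continuous
functions to treat Hopf bifurcation for wave equations with delay.

None of these tools is needed below. Invertibility comes from an ODE estimate and Parseval's identity.
Differentiability in $(\la,\om)$ comes from the four identities \eqref{four} and Sobolev's embedding.
Uniqueness among solutions that are small only in the maximum norm comes from the $L^2$-estimate.
Apart from calculus in Banach spaces and basic facts on linear operators and ODEs, we quote only two
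textbook properties of Sobolev spaces, stated as (S1) and (S2).

The individual devices have well-known origins.
Fourier series in $L^2$ were applied to the linear periodic problem in \cite{KRlin}, which is the closest
precursor of Section \ref{sec:L2}. The quotients \eqref{M} occur there, and so does the observation that a
derivative with respect to $a$ costs one time derivative. Fourier series were used for Hopf bifurcation
in special hyperbolic equations in \cite{KP,Ricaud}.
The substitution in Lemma \ref{lem:high} is the first step of the classical asymptotic diagonalization
of ODEs with a large parameter \cite{BL}. Adding a finite rank operator to make the linearization
invertible is E.~Schmidt's device, see \cite{VT}. Regarding parameters as further variables is an old
method for ODEs; for delay equations compare \cite{YGL}.
Deriving time regularity from equivariance is taken from \cite[Section 3.4]{KR}, see also \cite{Dancer}.
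Section \ref{sec:bif} is the standard analysis of the bifurcation equation, as in \cite[Section 4]{KR}.
Our contribution is the combination of these devices, and in particular the choice of the space
in Lemma \ref{lem:K}.

\section{Abstract formulation of \eqref{pde}--\eqref{per}}\label{sec:abstract}

Write $p=(\la,\om)$ and $p_0=(0,1)$. For $u\in\CC_n$, $k\in\Z$ and $\zeta\in\C$ put
$$
[u]_k(x):=\frac1{2\pi}\int_0^{2\pi}u(x,t)e^{ikt}\,dt,\qquad \ell(u):=([u]_1,w^0),
$$
$$
\vv_\zeta(x,t):=\Re\big(\zeta v^0(x)e^{-it}\big),\qquad \vv:=\vv_1,\qquad Qu:=\vv_{\ell(u)}.
$$
Thus $[u]_k$ is the coefficient of $e^{-ikt}$, and $\ell(\vv_\zeta)=\zeta$.
The time shifts $(S_\vphi u)(x,t):=u(x,t+\vphi)$ satisfy
\begin{equation}\label{shift}
\ell(S_\vphi u)=e^{-i\vphi}\ell(u),\qquad S_\vphi\vv_\zeta=\vv_{e^{-i\vphi}\zeta},\qquad
S_\vphi Q=QS_\vphi.
\end{equation}
Define
$$
T(p):=\om\pa_t+L_\la+Q,\qquad N(x,\la,u):=b(x,\la,u)-B(x,\la)u.
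$$
Both $N$ and $\pa_uN$ vanish at $u=0$. Adding $Qu$ to both sides of \eqref{pde}, we see that
$u\in\DD$ solves \eqref{pde} if and only if, for some $\zeta\in\C$,
\begin{gather}
T(p)u+N(x,\la,u)=\vv_\zeta,\label{aux}\\
\ell(u)=\zeta.\label{bif}
\end{gather}

The operator $T(p)$ acts separately on each Fourier coefficient. For $u\in\DD$ and $k\ge0$ we have
$[T(p)u]_k=T_k(p)[u]_k$, where $T_k(p):D\to L^2((0,1);\C^n)$ is given by
$$
T_k(p)v:=(L_\la-ik\om)v\quad(k\ne1),\qquad
T_1(p)v:=(L_\la-i\om)v+\tfrac12(v,w^0)v^0.
$$
The coefficients with $k<0$ are the complex conjugates of those with $k>0$.

For $v\in D$, integration by parts gives $((L_0-i)v,w^0)=0$; the boundary terms cancel by \eqref{bc}
and \eqref{adj}. Consequently
\begin{equation}\label{T1}
(T_1(p_0)v,w^0)=(v,w^0)\quad\text{for all }v\in D.
\end{equation}
This and $L_0v^0=iv^0$ yield
\begin{equation}\label{T0}
\ell(T(p_0)u)=\ell(u)\quad\text{for all }u\in\DD,\qquad T(p_0)\vv=\vv.
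\end{equation}

\section{Liapunov-Schmidt procedure}\label{sec:LS}

In this section we solve \eqref{aux} for $u$ in terms of $p$ and $\zeta$.
The symbol $\|\cdot\|$ stands for the $L^2$-norm on $(0,1)$ or on $(0,1)\times(0,2\pi)$.

\subsection{Invertibility of the linear part}\label{sec:L2}

\begin{lemma}\label{lem:high}
There are $\rho_0>0$, $\sigma_0\ge1$ and $C_0>0$ such that $a(x,\la)$ is invertible for
$|\la|\le\rho_0$ and
$$
\|v\|\le C_0\|(L_\la-i\sigma)v\|\quad\text{for all }v\in D,\ |\la|\le\rho_0,\ \sigma\ge\sigma_0.
$$
\end{lemma}

\begin{proof}
By continuity we can choose $\rho_0$ and $\theta<1$ such that, for $|\la|\le\rho_0$, the numbers
$a_j(x,\la)$ are nonzero and distinct, and $R_0(\la)R_1(\la)\le\theta$.
Below, $C$ denotes constants independent of $v$, of $|\la|\le\rho_0$ and of $\sigma\ge1$.

Put $f:=(L_\la-i\sigma)v$ and $A:=a^{-1}$, so that $v'=A(i\sigma-B)v+Af$.
Let $B_d$ be the diagonal part of $B$. The matrix $M(x,\la)$ with entries
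\begin{equation}\label{M}
M_{jj}:=0,\qquad M_{jk}:=\frac{a_kB_{jk}}{a_j-a_k}\quad(j\ne k)
\end{equation}
is smooth and satisfies $MA-AM=A(B-B_d)$. Hence $q:=v+(i\sigma)^{-1}Mv$ solves the diagonal system
$q'=A(i\sigma-B_d)q+h$, where
$$
h:=\frac1{i\sigma}\big(\pa_xM-MAB+AB_dM\big)v+\Big(I+\frac M{i\sigma}\Big)Af.
$$
With $E:=\|f\|+\|v\|_\infty/\sigma$ we have $\|h\|_{L^1}+\|q-v\|_\infty\le CE$.

Let $x_j:=0$ for $j\le m$ and $x_j:=1$ for $j>m$. Integrate the equation for $q_j$ starting from $x_j$.
The term $i\sigma/a_j$ contributes only factors of modulus one. Replacing $q$ by $v$ afterwards, we get
$$
|v_j(x)|\le|v_j(x_j)|\exp\Big(-\int_{x_j}^x\frac{B_{jj}}{a_j}\,d\xi\Big)+CE.
$$
Now express $v_j(x_j)$ by \eqref{bc}. For $V_0:=\max_{j\le m}\|v_j\|_\infty$ and
$V_1:=\max_{j>m}\|v_j\|_\infty$ this gives
$$
V_0\le R_0(\la)V_1+CE,\qquad V_1\le R_1(\la)V_0+CE.
$$
Since $R_0(\la)R_1(\la)\le\theta<1$, it follows that $\|v\|_\infty\le C(\|f\|+\|v\|_\infty/\sigma)$.
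For large $\sigma$ the last term is absorbed by the left-hand side.
\end{proof}

\begin{lemma}\label{lem:L2}
There are $\rho\in(0,\rho_0]$ and $c>0$ such that, for every $p$ in the square
$\Lambda:=[-\rho,\rho]\times[1-\rho,1+\rho]$, all $T_k(p)$ are bijective and
\begin{equation}\label{L2}
\|u\|\le c\,\|T(p)u\|\quad\text{for all }u\in\DD.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho\le\min(\rho_0,1/2)$. The map $v\mapsto av'$ from $H^1$ to $L^2$ is onto with
$n$-dimensional kernel, and $D$ has codimension $n$ in $H^1$. The other terms of $T_k(p)$ are compact
from $D$ to $L^2$. So $T_k(p)$ has index zero, and it is bijective as soon as it is injective.

If $k\ge2\sigma_0$, then Lemma \ref{lem:high} with $\sigma=k\om$ shows that $T_k(p)$ is injective and that
its inverse has norm at most $C_0$ in $L^2$.

Finitely many $k$ remain, and for these $T_k(p_0)$ is injective. For $k\ne1$ this is \eqref{nonres}.
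If $T_1(p_0)v=0$, then $(v,w^0)=0$ by \eqref{T1}, and so $L_0v=iv$. By \eqref{geo}, $v$ is a multiple of
$v^0$, and $(v,w^0)=0$ forces $v=0$. Each $T_k(p):D\to L^2$ is norm continuous in $p$. For small $\rho$
these finitely many operators are therefore invertible on $\Lambda$, with uniformly bounded inverses.

Thus $\|v\|\le c\|T_k(p)v\|$ with $c$ independent of $k$ and $p$, and Parseval's identity gives \eqref{L2}.
\end{proof}

\subsection{The parameters as independent variables}

We now pass to functions $U(\la,\om,x,t)$ on the compact four-dimensional set
$$
\Omega:=\Lambda\times[0,1]\times(\R/2\pi\Z).
$$
We write $U(p):=U(p,\cdot,\cdot)$ and $(TU)(p):=T(p)U(p)$.
Let $X^s$ be the Sobolev space $H^s$ of $\R^n$-valued functions on the interior of $\Omega$, with norm
$\|\cdot\|_s$. Since $5>2+4/2$, Sobolev's theorem \cite[Chapter 4]{AF} says:
\begin{itemize}
\item[(S1)] $X^5$ is continuously embedded in $C^2(\Omega;\R^n)$.
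\end{itemize}
Let $\PP$ be the space of those $U\in C^\infty(\Omega;\R^n)$ which are trigonometric polynomials in $t$,
and let $\PP_0$ be its subspace defined by \eqref{bc}. The space $\PP$ is dense in $X^s$: truncate the
Fourier series, and approximate each coefficient by functions smooth on the box $\Lambda\times[0,1]$.

\begin{lemma}\label{lem:K}
There is a bounded linear operator $K:X^5\to X^5$ such that, for every $F\in X^5$, the function $KF$
satisfies \eqref{bc} and $TKF=F$.
\end{lemma}

\begin{proof}
The equation $T_k(p)v=f$ expresses $v'$ through $v$ and $f$. By Lemma \ref{lem:L2}, $T_k(p)$ is therefore
an isomorphism from $D\cap H^{j+1}$ onto $H^j$ for every $j\ge0$. For fixed $k$ and $j$ it depends
smoothly on $p\in\Lambda$ in the operator norm, and so does its inverse. Solving for one Fourier
coefficient at a time, we conclude that $T:\PP_0\to\PP$ is bijective.

We claim that for $s=0,1,2,\dots$ there is a constant $c_s$ with
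\begin{equation}\label{Hs}
\|U\|_s\le c_s\|TU\|_s\quad\text{for all }U\in\PP_0.
\end{equation}
For $s=0$, square \eqref{L2} and integrate over $\Lambda$.
Suppose that \eqref{Hs} holds for some $s$. Let $U\in\PP_0$ and $F:=TU$.
The $r_{jk}$ are constants, so $\pa_tU$, $\pa_\om U$ and $\pa_\la U$ belong to $\PP_0$.
The operator $Q$ commutes with these three derivatives, and it is bounded on $X^s$ because $v^0$ is smooth.
From $TU=F$ we obtain
\begin{equation}\label{four}
\begin{aligned}
T\pa_tU&=\pa_tF,\\
a\,\pa_xU&=F-\om\pa_tU-BU-QU,\\
T\pa_\om U&=\pa_\om F-\pa_tU,\\
T\pa_\la U&=\pa_\la F-(\pa_\la a)\pa_xU-(\pa_\la B)U.
\end{aligned}
\end{equation}
We know that $\|U\|_s\le c_s\|F\|_s$. Read the four lines in order, and apply \eqref{Hs} in the first,
third and fourth. This bounds in turn $\|\pa_tU\|_s$, $\|\pa_xU\|_s$, $\|\pa_\om U\|_s$ and
$\|\pa_\la U\|_s$ by a constant times $\|F\|_{s+1}$. Hence \eqref{Hs} holds for $s+1$.

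By density, $T^{-1}:\PP\to\PP_0$ extends to a bounded operator $K$ on $X^5$.
The boundary conditions and the identity $TKF=F$ pass to the limit by (S1).
\end{proof}

\subsection{Local solution of \eqref{aux}}

We use the following standard property of superposition operators, see \cite[Chapter II]{Valent}.
\begin{itemize}
\item[(S2)] Let $G\subset\R^d$ be a bounded open box, $s>d/2$ an integer, and
$g\in C^\infty(\overline G\times\R^n;\R^n)$. Then $U\mapsto g(\cdot,U(\cdot))$ is a $C^\infty$-map of
$H^s(G;\R^n)$ into itself, and its derivatives are given pointwise by those of $g$ with respect to $U$.
\end{itemize}
The space $X^5$ is the closed subspace of $2\pi$-periodic functions in $H^5$ of a box covering two periods.
Hence $\NN(U):=N(x,\la,U)$ defines a $C^\infty$-map $\NN:X^5\to X^5$, with $\NN(0)=0$ and $\NN'(0)=0$.
Smoothness with respect to $\zeta\in\C=\R^2$ is meant in the real sense.

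\begin{lemma}\label{lem:W}
There are $\kappa,\eta>0$ and a $C^\infty$-map $W:\{\zeta\in\C:|\zeta|<\eta\}\to X^5$ with $W(0)=0$ and
\begin{equation}\label{W}
W(\zeta)=K\big(\vv_\zeta-\NN(W(\zeta))\big).
\end{equation}
For $p\in\Lambda$ and $|\zeta|<\eta$ the function $\tilde u(p,\zeta):=W(\zeta)(p)$ has these properties:

(i) It is the only solution $u\in\DD$ of \eqref{aux} with $\|u\|_\infty\le\kappa$.

(ii) $S_\vphi\tilde u(p,\zeta)=\tilde u(p,e^{-i\vphi}\zeta)$ for all $\vphi\in\R$.

(iii) It is $C^\infty$-smooth in $(x,t)$.
\end{lemma}

\begin{proof}
The map $(U,\zeta)\mapsto U-K(\vv_\zeta-\NN(U))$ from $X^5\times\C$ to $X^5$ is $C^\infty$-smooth.
It vanishes at the origin, and its $U$-derivative there is the identity. The implicit function theorem
provides $W$. By Lemma \ref{lem:K} and (S1), $\tilde u(p,\zeta)$ lies in $\DD$ and solves \eqref{aux}.

(i) Choose $\kappa$ so small that the Euclidean operator norm of $\pa_uN(x,\la,u)$ is at most $1/(2c)$
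for $x\in[0,1]$, $|\la|\le\rho$ and $\max_j|u_j|\le\kappa$. By (S1) we may decrease $\eta$ so that
$\|\tilde u(p,\zeta)\|_\infty\le\kappa$ for all $p$ and $\zeta$. If $u,u^*\in\DD$ solve \eqref{aux} and
have maximum norm at most $\kappa$, then \eqref{L2} gives
$$
\|u-u^*\|\le c\,\|N(\cdot,\la,u)-N(\cdot,\la,u^*)\|\le\tfrac12\|u-u^*\|.
$$
Hence $u=u^*$.

(ii) By \eqref{shift}, $S_\vphi\tilde u(p,\zeta)$ solves \eqref{aux} with $e^{-i\vphi}\zeta$ in place of
$\zeta$. Now use (i).

(iii) Let $u:=\tilde u(p,\zeta)$. By (ii) and (S1), $\vphi\mapsto S_\vphi u$ is a $C^\infty$-curve in the
space of periodic $C^2$-functions. So all $\pa_t^ju$ exist and are of class $C^2$.
Suppose that they are all of class $C^l$ for some $l\ge2$. Apply $\pa_t^j$ to
$$
\pa_xu=a^{-1}\big(\vv_\zeta-Qu-\om\pa_tu-b(x,\la,u)\big),
$$
in which $\vv_\zeta-Qu$ is smooth. We find that $\pa_x\pa_t^ju$ is of class $C^l$. So is $\pa_t\pa_t^ju$,
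and therefore $\pa_t^ju$ is of class $C^{l+1}$. The assertion follows by induction.
\end{proof}

\section{The bifurcation equation}\label{sec:bif}

It remains to insert $u=\tilde u(p,\zeta)$ into \eqref{bif}. Thanks to the time shifts, real values
$\zeta=\eps$ will suffice.

\subsection{Local solution of \eqref{bif}}

Put $\Phi(p,\eps):=\eps-\ell(\tilde u(p,\eps))$. Since $\Phi(p,0)=0$, we have
$$
\Phi(p,\eps)=\eps\Psi(p,\eps),\qquad
\Psi(p,\eps):=\int_0^1(\pa_\eps\Phi)(p,\tau\eps)\,d\tau.
$$
By Lemma \ref{lem:W} and (S1), $\eps\mapsto\Phi(\cdot,\eps)$ is a $C^\infty$-curve in $C^2(\Lambda;\C)$.
The same is then true of $\Psi$, so $\Psi$ is of class $C^2$ in $(p,\eps)$.
Lemma \ref{lem:W}(ii) and \eqref{shift} with $\vphi=\pi$ show that $\Phi$ is odd in $\eps$.
Hence $\Psi$ is even in $\eps$.

Let $U_j\in X^5$ be the $j$-th derivative of $\eps\mapsto W(\eps)$ at $\eps=0$. Differentiation of
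\eqref{W} gives
\begin{equation}\label{Uj}
\begin{gathered}
U_1=K\vv,\qquad U_2=-K\NN''(0)(U_1,U_1),\\
U_3=-K\big(3\NN''(0)(U_1,U_2)+\NN'''(0)(U_1,U_1,U_1)\big),
\end{gathered}
\end{equation}
and the definition of $\Psi$ gives
\begin{equation}\label{Psi}
\Psi(p,0)=1-\ell(U_1(p)),\qquad \pa_\eps^2\Psi(p,0)=-\tfrac13\ell(U_3(p)).
\end{equation}

We have $T(p)U_1(p)=\vv$, and $T(p_0)$ is injective on $\DD$. So \eqref{T0} yields $U_1(p_0)=\vv$, and
$\Psi(p_0,0)=0$. The functions $\pa_\la U_1(p_0)$ and $\pa_\om U_1(p_0)$ lie in $\DD$, and
differentiation of $T(p)U_1(p)=\vv$ shows that
$$
T(p_0)\pa_\la U_1(p_0)=-\dot L\vv,\qquad T(p_0)\pa_\om U_1(p_0)=-\pa_t\vv.
$$
Applying $\ell$ and using \eqref{T0} and \eqref{Psi}, we find
\begin{equation}\label{jac}
\pa_\la\Psi(p_0,0)=\ell(\dot L\vv)=\tfrac12(\dot Lv^0,w^0),\qquad
\pa_\om\Psi(p_0,0)=\ell(\pa_t\vv)=-i.
\end{equation}
Thus the Jacobian determinant of $(\Re\Psi,\Im\Psi)$ with respect to $(\la,\om)$ at $(p_0,0)$ equals
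$-\alpha\ne0$. The implicit function theorem gives $\eps_0\in(0,\eta)$, $\delta_0\in(0,\rho)$ and a
$C^2$-map $\hat p=(\hat\la,\hat\om)$ on $[-\eps_0,\eps_0]$ such that $\hat p(\eps)$ is the only zero of
$\Psi(\cdot,\eps)$ with $|\la|+|\om-1|<\delta_0$. In particular $\hat p(0)=p_0$.
Since $\Psi$ is even in $\eps$, so is $\hat p$, and $\hat p'(0)=0$.

Define
$$
\hat u(\eps):=\tilde u(\hat p(\eps),\eps).
$$
By (S1), $W(\eps)(\hat p(\eps),x,t)$ is of class $C^2$ in $(\eps,x,t)$ on a compact set.
Hence $\hat u$ is a $C^2$-map into $\CC_n$. Also $\hat u(0)=0$ and $\hat u'(0)=U_1(p_0)=\vv$.
The function $\hat u(\eps)$ satisfies \eqref{aux} and \eqref{bif} with $p=\hat p(\eps)$ and $\zeta=\eps$,
so it solves \eqref{pde}--\eqref{per}. It is smooth by Lemma \ref{lem:W}(iii).
For $\eps>0$ it is nonzero, and even nonstationary, because $\ell(\hat u(\eps))=\eps$.
This proves parts (i) and (ii) of Theorem \ref{thm:hopf}, except for the value of $\hat\la''(0)$.

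For part (iii), choose $\delta\in(0,\min(\delta_0,\kappa))$ so small that $\|u\|_\infty<\delta$ implies
$|\ell(u)|\le\eps_0$. Let $u\ne0$ be a solution with $|\la|+|\om-1|+\|u\|_\infty<\delta$.
By \eqref{shift} we may assume, after a time shift, that $\eps:=\ell(u)\in[0,\eps_0]$.
Then $u$ solves \eqref{aux} with $\zeta=\eps$, so $u=\tilde u(p,\eps)$ by Lemma \ref{lem:W}(i).
Here $\eps>0$, since $\tilde u(p,0)=0$. Now $\ell(u)=\eps$ means that $\Psi(p,\eps)=0$.
Therefore $p=\hat p(\eps)$ and $u=\hat u(\eps)$.

\subsection{Bifurcation formula}

Differentiate $\Psi(\hat p(\eps),\eps)=0$ twice at $\eps=0$ and take real parts.
Because $\hat p'(0)=0$, formulas \eqref{Psi} and \eqref{jac} give
$\alpha\hat\la''(0)=\frac13\Re\ell(U_3(p_0))$. By \eqref{T0} we may replace $U_3(p_0)$ here by
$T(p_0)U_3(p_0)$, which is known from \eqref{Uj}. Hence
\begin{equation}\label{dir}
\alpha\hat\la''(0)=-\Re\,\ell\Big(b^{(2)}(\vv,U_2(p_0))+\tfrac13b^{(3)}(\vv,\vv,\vv)\Big).
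\end{equation}
Again by \eqref{Uj}, $U_2(p_0)$ is the unique solution in $\DD$ of
$$
T(p_0)U_2(p_0)=-b^{(2)}(\vv,\vv)
=-\tfrac12b^{(2)}(v^0,\overline{v^0})-\tfrac12\Re\big(b^{(2)}(v^0,v^0)e^{-2it}\big).
$$
The function $z+ye^{-2it}+\overline ye^{2it}$ lies in $\DD$ and is annihilated by $Q$. By \eqref{yz} it
solves this equation, so it equals $U_2(p_0)$. Since $\vv=\frac12(v^0e^{-it}+\overline{v^0}e^{it})$,
the coefficients of $e^{-it}$ needed in \eqref{dir} are
\begin{align*}
\big[b^{(2)}(\vv,U_2(p_0))\big]_1&=\tfrac12b^{(2)}(z,v^0)+\tfrac12b^{(2)}(y,\overline{v^0}),\\
\big[b^{(3)}(\vv,\vv,\vv)\big]_1&=\tfrac38b^{(3)}(v^0,v^0,\overline{v^0}).
\end{align*}
So the right-hand side of \eqref{dir} is the number $\beta$ of \eqref{beta}, and
$\hat\la''(0)=\beta/\alpha$. Theorem \ref{thm:hopf} is proved. \qed

\end{document}
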